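# Lifetime of the metastable polar state of spinor Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** An antiferromagnetic spin-1 condensate prepared in the $m=0$ state is metastable in a magnetic field gradient. We derive its zero-temperature lifetime exponent. In Bogoliubov theory, for any trap and any field exerting a force of at most $F$, the $m=\pm1$ population stays bounded up to a time $e^{S/2F}$, apart from algebraic factors. The action $S$ is an elliptic integral of the quadratic Zeeman and spin-exchange energies. The exponent is optimal: we construct box traps in which the state decays on this time scale. A weaker exponential bound is proved for the exact many-body dynamics of the spin-1 Bose-Hubbard model at arbitrary interaction strength.

---

An excited state can be long-lived even when no energy barrier protects it. It is enough that every change which lowers its energy be spread over a long distance. The vacuum in an electric field is the standard example: it decays by creating opposite charges so far apart that the field pays for their rest energy [1].

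Miesner *et al.* observed two kinds of metastability in sodium spinor condensates [2]. The first involved spin domains, whose decay by tunneling was later measured [3]. In the second, an $m=0$ (polar) condensate survived for seconds in a gradient that favored $m=\pm1$ domains. This was explained qualitatively by the quadratic Zeeman energy, which forbids the local collision $0+0\to(+1)+(-1)$ [2,4]. The observed time scales were left unexplained. A gradient was later found to stabilize the polar state at negative quadratic Zeeman energy [5]. In solid antiferromagnets, Schwinger creation of magnons has been calculated in a relativistic effective theory [6,7], and confined Klein-Gordon fields are known to develop complex frequencies in strong potentials [8]. Rigorous many-body lifetime bounds rest on a local gap [9] or on a Peierls condition for a classical parent model [10], and do not cover superfluids. We know of no lifetime bound for the trapped polar condensate.

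In this Letter, we turn the second kind of metastability into a quantitative law. We prove a lifetime bound for arbitrary traps and field profiles with the full Bogoliubov dispersion. We then show that its exponent is attained, so the quadratic Zeeman energy delays spin relaxation of the condensate but does not forbid it. Finally, we prove metastability without the Bogoliubov approximation.

We set $\hbar=2M=1$, where $M$ is the atomic mass. The gas occupies a bounded three-dimensional Lipschitz region with Dirichlet or Neumann walls, containing any bounded trap potential $V$. The polar condensate $\phi>0$ obeys $L\phi=0$, where $L=-\nabla^2+V+c_0\phi^2-\mu\ge0$. The spin-exchange energy is $g(\mathbf r)=c_2\phi^2$, with $0\le g\le G$. The quadratic Zeeman energy is $q>0$. The linear Zeeman energy $p(\mathbf r)$ is any Lipschitz function with $|\nabla p|\le F$ and $|p|\le W$.

In Bogoliubov theory [11], the density modes decouple, and the $m=\pm1$ fields $(\psi_+,\psi_-^\dagger)$ evolve with $U(t)=e^{-it\mathcal L}$, where

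$$
\mathcal L=\sigma A+p,\qquad
A=\begin{pmatrix}L+q+g&g\\ g&L+q+g\end{pmatrix},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{1}
$$

Let $N_1$ count the atoms with $m=\pm1$. If there are none initially, then $N_1(t)=2\|X\|_{\rm HS}^2$, where $X$ is the upper right block of $U(t)$ and HS denotes the Hilbert-Schmidt norm.

The trap enters the exponent through one number, $2\gamma$, the lowest eigenvalue of $L+2g$. We have $0\le\gamma\le G$, and $\gamma=g$ for a uniform gas. Define

$$
\Delta=\sqrt{q(q+2\gamma)},\qquad \kappa^2(s)=q+\gamma-\sqrt{s^2+\gamma^2}.
$$

For a uniform gas, $\Delta$ is the magnon gap and $\kappa(s)$ is the spatial decay rate of a magnon of energy $|s|<\Delta$. The tunneling action is

$$
\begin{aligned}
S&=2\int_{-\Delta}^{\Delta}\kappa\,ds
=4\int_0^{\sqrt q}\sqrt{(q-k^2)(q+2\gamma-k^2)}\,dk\\
&=\tfrac83\sqrt{q+2\gamma}\,\big[(q+\gamma)\,\mathrm E-\gamma\,\mathrm K\big],
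\end{aligned}\tag{2}
$$

where $\mathrm E$ and $\mathrm K$ are the complete elliptic integrals of parameter $q/(q+2\gamma)$.

**Theorem 1.** *Let $F\le q^{3/2}$ and $\Lambda=2+(W+G)/q+q^{3/2}/F$. There is a constant $C\le\Lambda^\nu$, with $\nu$ universal, such that for all $t\ge0$*

$$
\|U(t)\|\le Ce^{\Gamma t},\qquad
N_1(t)\le Ce^{2\Gamma t}\,{\rm Tr}\frac{q^2}{(L+q)^2},\qquad
\Gamma=Cq\,e^{-S/2F}. \tag{3}
$$

The trace is finite by Weyl's law. The bound on $N_1$ involves the atom number only through the mean fields, and the total Zeeman drop enters only algebraically.

For $q\ll\gamma$, we have $S\simeq\pi\Delta^2/\sqrt{2\gamma}$. This is Schwinger's action with the spin-wave speed in place of the speed of light, as found for magnets [6]. In every case $S\ge\frac83q^{3/2}$, which gives a lifetime exponent independent of the density and the trap shape.

The proof separates, at each frequency $\omega$, the particle-like region $p<\omega$ from the hole-like region $p>\omega$. An Agmon estimate [12] then bounds the current between them.

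Set $q=1$. We write $a\lesssim b$ for $a\le Cb$, where $C$ and $1/c$ stand for factors bounded by universal powers of $\Lambda$. The anti-Hermitian part of $\mathcal L$ has norm at most $G$, so $\|U(t)\|\le e^{Gt}$. This proves the first bound in (3) if $S/F<12$ or $\Gamma\ge\eta_1\equiv G+1$, and we exclude these cases.

Take $\zeta=\omega+i\eta$ with $0<\eta\le\eta_1$, and any $\Psi=(u,v)$ in the domain of $\mathcal L$. Put

$$
f=(\mathcal L-\zeta)\Psi,\qquad s=\omega-p(\mathbf r),\qquad K=A-s\sigma,
$$

so that $K\Psi=\sigma f+i\eta\sigma\Psi$. In the basis $(u\pm v)/\sqrt2$, the matrix $\sigma$ is off-diagonal and

$$
A={\rm diag}(L+1+2g,\,L+1)\ge{\rm diag}(1+2\gamma,\,1).
$$

Hence $A\ge L+1$ and $K\ge\kappa^2(s)$ as quadratic forms. For real Lipschitz functions $h$ and $\theta$, integration by parts gives

$$
\langle h\Psi,Kh\Psi\rangle-\|\Psi\nabla h\|^2={\rm Re}\langle h^2\Psi,\sigma f\rangle, \tag{4}
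$$

$$
\eta\langle\Psi,\theta\sigma\Psi\rangle=\mathcal J-{\rm Im}\langle\theta\Psi,\sigma f\rangle,\qquad
\mathcal J={\rm Im}\langle\Psi\nabla\theta,\nabla\Psi\rangle. \tag{5}
$$

We choose $\theta=s/\max(|s|,F)$.

We first show that

$$
\langle\Psi,\theta\sigma\Psi\rangle\ge c\|\Psi\|^2-\frac{C\|f\|^2}{1+\omega^2}. \tag{6}
$$

Take $h=\max(|s|,F)^{-1/2}$, for which $h^2s=\theta$ and $|\nabla h|\le h/2$. Equation (4) gives

$$
\langle\Psi,\theta\sigma\Psi\rangle\ge\tfrac34\|h\Psi\|^2-\|h\Psi\|\|hf\|\ge\tfrac12\|h\Psi\|^2-\|hf\|^2.
$$

This proves (6) for $|\omega|\le W+2G+1$. For larger $\omega$ we have $\theta=1$. The second row of $(\mathcal L-\zeta)\Psi=f$, tested with $v$, gives $(1+\omega-W)\|v\|\le G\|u\|+\|f\|$. Therefore

$$
\|u\|^2-\|v\|^2\ge\tfrac13\|\Psi\|^2-\frac{8\|f\|^2}{3(1+\omega-W)^2},
$$

which is again (6). Large negative $\omega$ is treated by exchanging $u$ and $v$.

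Next we bound the current $\mathcal J$, which vanishes unless $|\omega|\le W+1$. With $(y)_+=\max(y,0)$, set

$$
\delta=\frac{F^2}{\Delta^2},\qquad k=\sqrt{(\kappa^2-\delta)_+},\qquad
w=\exp\Big(\frac1F\int_{\max(|s|,F)}^\infty k(s')\,ds'\Big)-1 .
$$

This weight is supported in $|s|\le\Delta$. It takes its maximum $w_0$ throughout $|s|\le F$, which contains the support of $\nabla\theta$. Since $\kappa\le1$ and $\kappa-k\le\sqrt\delta$, the exponent there is at least $S/4F-2\ge1$. Thus $w_0^{-2}\lesssim e^{-S/2F}$.

Because $|\nabla w|\le k(w+1)$,

$$
\kappa^2w^2-|\nabla w|^2\ge\delta w^2-2w-1\ge\tfrac12\delta w^2-2/\delta-1 .
$$

Equation (4) with $h=w$ therefore gives $\|w\Psi\|^2\lesssim\|\Psi\|^2+\|wf\|^2$. Using (4) once more, with $L\le K+\Delta$ on the support of $w$, gives the same bound for $\langle w\Psi,Lw\Psi\rangle$.

The expectation of $L$ in $e^{i\beta\theta}w\Psi$ is a nonnegative quadratic polynomial in the real number $\beta$. Its discriminant, together with $|\nabla\theta|\le1$, yields

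$$
w_0^2|\mathcal J|\le\|w\Psi\|\,\langle w\Psi,Lw\Psi\rangle^{1/2}.
$$

Consequently

$$
|\mathcal J|\lesssim e^{-S/2F}\|\Psi\|^2+\frac{\|f\|^2}{1+\omega^2}. \tag{7}
$$

Choose the constant in $\Gamma$ large enough. For $\Gamma\le\eta\le\eta_1$, Eqs. (5)–(7) combine to

$$
\eta\|\Psi\|^2\le\frac{C_1\|f\|^2}{1+\omega^2}-C_2\,{\rm Im}\langle\theta\Psi,\sigma f\rangle,\qquad 0<C_1,C_2\lesssim1. \tag{8}
$$

The spectrum of $\mathcal L$ is discrete. So $R(\zeta)=(\mathcal L-\zeta)^{-1}$ exists in this strip, and $\|R\|\lesssim1/\eta$.

To exclude transient growth, we fix $f$, put $\Psi=R(\zeta)f$, and integrate (8) over $\omega$. At $\eta=\eta_1$, the bound $\|U(t)\|\le e^{Gt}$ and Plancherel's theorem give $\int\|\Psi\|^2d\omega\le\pi\|f\|^2$. Also $\Psi\to0$ as $|\omega|\to\infty$. By the resolvent identity, square integrability and decay hold throughout the strip.

For $|\omega|>W+1$, Eq. (5) gives $|{\rm Im}\langle\theta\Psi,\sigma f\rangle|\le\eta\|\Psi\|^2$. Hence the integral

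$$
I(\eta)=\int{\rm Im}\langle\theta\Psi,\sigma f\rangle\,d\omega
$$

converges, and $|I(\eta_1)|\lesssim\|f\|^2$. Now use $\partial_\eta\Psi=i\partial_\omega\Psi$ and integrate by parts in $\omega$. The derivative $\partial_\omega\theta$ is at most $1/F$ and vanishes for $|\omega|>W+1$, so $|I'(\eta)|\lesssim\|f\|^2/\eta$. Since $\ln(\eta_1/\Gamma)\lesssim1$, we obtain $|I(\eta)|\lesssim\|f\|^2$.

Equation (8) and the Paley-Wiener theorem now give

$$
\eta\int_0^\infty e^{-2\eta t}\|U(t)f\|^2dt\lesssim\|f\|^2,\qquad\Gamma\le\eta\le\eta_1. \tag{9}
$$

The same holds for $U^\dagger=\sigma\bar U\sigma$, where the bar denotes complex conjugation. Following a standard semigroup argument [13], we write

$$
t\,\langle f',U(t)f\rangle=\int_0^t\langle U(t-t')^\dagger f',U(t')f\rangle\,dt' .
$$

The Cauchy-Schwarz inequality gives $\|U(t)\|\lesssim e^{\eta t}/(\eta t)$. For $t\ge1/\eta_1$, the choice $\eta=\max(\Gamma,1/t)$ proves the first bound in (3). Shorter times are covered by $e^{Gt}$.

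For the atom number, write $\mathcal L=\sigma(L+1)+B$ with $\|B\|\le W+2G$. The upper right block of $[\mathcal L,U]=0$ reads

$$
(L+1)X+X(L+1)=Y,\qquad\|Y\|\le2\|B\|\|U\|.
$$

If $a_j$ are the eigenvalues of $L+1$, then $X_{ij}=Y_{ij}/(a_i+a_j)$ in its eigenbasis. Thus $\|X\|_{\rm HS}^2\le\|Y\|^2\sum_ja_j^{-2}$, which completes the proof of Theorem 1.

Only half of the action appears in (3), whereas Schwinger's pair probability contains all of it. In a closed trap, pair amplitudes can add coherently, as in the Klein-Gordon instability of Ref. [8]. Our second result shows that this happens.

**Theorem 2.** *Consider a uniform condensate in a box $|z|<\ell$ with Neumann walls and $p=Fz$, at fixed $q>0$ and $g=\gamma>0$. For all small $F$ there is a length $\ell$ between $\Delta/F$ and $2\Delta/F$ for which $\mathcal L$ has an eigenvalue $i\Gamma'$ with*

$$
\Gamma'\ge e^{-[S/2+o(1)]/F},\qquad N_1(t)\ge2\sinh^2\Gamma't . \tag{10}
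$$

For such boxes, at fixed cross section, let $\tau$ be the time at which $N_1$ first exceeds a sufficiently high fixed power of $1/F$. The two theorems give

$$
\lim_{F\to0}F\ln\tau=S/2 .
$$

No larger exponent can therefore hold in Theorem 1.

For the proof, we restrict to functions of $z$ and reverse the sign of $v$. The eigenvalue equation becomes $K\Psi=\zeta\sigma\Psi$, with

$$
K=-\partial_z^2+T(Fz),\qquad
T(s)=\begin{pmatrix}q+g+s&-g\\-g&q+g-s\end{pmatrix}.
$$

The lower eigenvalue of $T(s)$ is $\kappa^2(s)$. Its normalized eigenvector $\chi(s)$ is smooth and has positive components.

The reflection $(u,v)(z)\mapsto(v,u)(-z)$ commutes with $K$ and anticommutes with $\sigma$. Let $K_e$ and $K_o$ be the even and odd restrictions of $K$, with lowest eigenvalues $\lambda_e$ and $\lambda_o$. By the Perron-Frobenius theorem, the ground state $\Phi$ of $K$ is simple and positive. It is therefore even, and $\lambda_e<\lambda_o$.

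Both eigenvalues are nonnegative at $\ell=\Delta/F$. Both are negative at $\ell=2\Delta/F$ for small $F$, as one sees from slowly varying multiples of $\chi$ supported where $\kappa^2<0$. By continuity, we can choose $\ell$ so that $\lambda_e=-\lambda_o<0$.

We use the usual reduction to one parity sector [14]. If $\Psi_e$ is a zero mode of $K_e+\Gamma'^2\sigma K_o^{-1}\sigma$, then $\Psi_e+i\Gamma'K_o^{-1}\sigma\Psi_e$ is an eigenvector with $\zeta=i\Gamma'$. The lowest eigenvalue of this operator is at most $-\lambda_o+\Gamma'^2/\lambda_o$, which is negative for $\Gamma'<\lambda_o$. It is positive for large $\Gamma'$, since $K_e$ has compact resolvent and $\sigma K_o^{-1}\sigma$ is positive with no kernel. A zero mode therefore occurs at some $\Gamma'\ge\lambda_o$.

It remains to bound the splitting $\lambda_o-\lambda_e=2\lambda_o$ from below, which is a matrix version of the double-well problem [15]. We may assume $\lambda_o\le F$. In this proof, $C$ does not depend on $F$.

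The matrix $T$ is bounded and has off-diagonal entries $-g$. By the Trotter formula, for $t=1,2$ every entry of the kernel of $e^{-tK}$ lies between positive constant multiples of the Neumann heat kernel. By the method of images, the heat kernel from $z$ at time 1 is at most $C$ times the one from $z'$ at time 2, if $|z-z'|\le1$. Applying both operators to $\Phi$ gives

$$
\Phi_i(z)\le C\Phi_j(z')\qquad(|z-z'|\le1;\ i,j=1,2). \tag{11}
$$

Fix $\epsilon>0$. Choose a smooth even function $k>0$ with $k^2>\kappa^2$ on $|s|\le2\Delta$ and $\int_0^{2\Delta}k\,ds\le S/4+\epsilon$. Put $\rho(z)=F^{-1}\int_0^{Fz}k\,ds$ and $\xi=\chi(Fz)\cosh\rho$. For small $F$, both components satisfy

$$
(K-\lambda_e)\xi=\big[(\kappa^2-k^2)\chi+O(F)\big]\cosh\rho<0 .
$$

On any interval $[-z,z]$, the largest ratio $r=\max\xi_i/\Phi_i$ is then attained at an endpoint. Otherwise $r\Phi-\xi\ge0$ would have an interior zero in some component. That component of $(K-\lambda_e)(r\Phi-\xi)$ would be nonpositive there, contradicting the last inequality. With (11) and the evenness of $\Phi$, this gives

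$$
\Phi_i(z)\le D\,\Phi_j(z')\quad\text{for }|z'|\le|z|+1,\qquad D=Ce^{(S/4+\epsilon)/F}. \tag{12}
$$

Write the normalized lowest odd eigenfunction as $(r_1\Phi_1,r_2\Phi_2)$. Then $r_1(0)=-r_2(0)$, and

$$
2\lambda_o=\int\big[\Phi_1^2r_1'^2+\Phi_2^2r_2'^2+g\Phi_1\Phi_2(r_1-r_2)^2\big]dz .
$$

Since $2|r_i(0)|=|r_1(0)-r_2(0)|$, the Cauchy-Schwarz inequality gives

$$
r_i(z)^2\le C\ell\int_{|z'|\le|z|+1}\big[r_1'^2+r_2'^2+(r_1-r_2)^2\big]dz' ,
$$

where the integral is restricted to the box. Multiplying by $\Phi_i(z)^2$, using (12), and integrating over $z$ gives $1\le C\ell^2D^2\lambda_o$. As $\epsilon$ is arbitrary, the first bound in (10) follows.

Finally, $U$ preserves the form $\sigma$, so $e^{\Gamma't}\le\|U\|\le\|X\|+\sqrt{1+\|X\|^2}$. This gives $\|X\|\ge\sinh\Gamma't$ and proves Theorem 2.

Both results neglect collisions between excitations. To include them, we regularize the contact interaction on a lattice and treat $N$ bosons exactly. On any finite graph, the spin-1 Bose-Hubbard Hamiltonian is $H=H_0+P$, where

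$$
H_0=\sum_i(h_i+qm_i^2)+\sum_{i<j}\delta_{\mathbf r_i\mathbf r_j}\,(U_0+U_2-U_2Q_{ij}),\qquad
P=\sum_ip(\mathbf r_i)\,m_i .
$$

Here $h$ contains the hopping $-J<0$ and an arbitrary trap, and $Q_{ij}$ is three times the singlet projector. The coupling $U_0$ is arbitrary, and $U_2\ge0$. The gradient condition becomes

$$
\frac J2\sum_{\mathbf r'}[p(\mathbf r)-p(\mathbf r')]^2\le F^2
$$

at each site, with the sum running over neighbors.

Let $E_0(q)$ be the ground-state energy of $H_0$, and define

$$
n=\frac2q\big[E_0(q)-E_0(q/2)\big],\qquad\alpha=\frac{q^{3/2}}{4F\sqrt{n+4}} .
$$

By the variational principle, $n$ is at most the number of virtual $m=\pm1$ atoms in the ground state at $q/2$.

**Theorem 3.** *For $0<q\le J$, there are a normalized state $\Psi$ and a real number $E$ such that $\langle H_0\rangle\le E_0(q)+q$, $\langle N_1\rangle\le n+2$, and*

$$
\big\|e^{-iHt}\Psi-e^{-iEt}\Psi\big\|\le2q\,t\,\frac{e^{-\alpha}}{\alpha}\qquad(t\ge0). \tag{13}
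$$

Thus a state whose total zero-gradient energy lies within $q$ of the ground state stays frozen for a time of order $e^\alpha$. No gap in the density sector is assumed, and the total Zeeman drop is unrestricted. At fixed $N$, the exponent is at least of order $1/F$. For a tube of fixed cross section and filling whose length grows as $1/F$, the bound $n\le N$ gives an exponent at least of order $F^{-1/2}$.

We first establish a spin gap, using the positivity structure of this model [16] in a loop representation [17]. In the Cartesian spin basis,

$$
Q=\sum_{a,b\in\{x,y,z\}}|aa\rangle\langle bb|,\qquad m^2=1-|z\rangle\langle z| .
$$

Hence $H_0$ conserves the parities of $N_x$ and $N_y$. Expand $Z={\rm Tr}\,e^{-\beta H_0}$ in the hopping and in $Q$, summing over permutations. Each $Q$ joins its two incoming world lines to each other, and likewise its two outgoing lines. The lines therefore form closed loops, each colored $x$, $y$ or $z$. The weight is a nonnegative factor independent of the colors, times $e^{-q\,\cdot\,{\rm length}}$ for each $x$ or $y$ loop, with length measured in imaginary time.

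If $N_x$ is odd, some $x$ loop crosses time zero an odd number of times. It then winds around the time circle and has length at least $\beta$. Recoloring it $z$ multiplies the weight by at least $e^{q\beta}$. This map is at most $N$-to-one, because at most $N$ loops cross time zero.

The trace over odd $N_x$ is therefore at most $Ne^{-q\beta}Z$, and the same holds for $N_y$. When both are odd, it is at most $N^2e^{-2q\beta}Z$. Letting $\beta\to\infty$ shows that the ground states have $N_x$ and $N_y$ even, and that

$$
H_0\ge E_0+2q\qquad\text{when $N_x$ and $N_y$ are both odd}, \tag{14}
$$

where $E_0=E_0(q)$.

From now on we work in the conserved sector of even $N_1=N_x+N_y$. The symmetry $\mathcal C=(-1)^{N_x}$ of $H_0$ reverses $P$. The interaction commutes with $P$, and one hop changes $P$ by at most $d=F\sqrt{2/J}$.

Suppose $\Theta$ is supported where $P>d/2$. Then $H_0$ does not connect $\Theta$ to $\mathcal C\Theta$. Applying (14) to $\Theta-\mathcal C\Theta$ gives

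$$
\langle\Theta,(H_0-E_0)\Theta\rangle\ge2q\|\Theta\|^2. \tag{15}
$$

The definition of $n$ also gives the operator inequality

$$
N_1\le n+\frac2q(H_0-E_0). \tag{16}
$$

As in Ref. [10], we construct an almost stationary state, here by clipping $P$. Let $P'=\max(-q,\min(P,q))$, and let $\Psi$ be a ground state of $H_0+P'$ in our sector, with energy $E$. Since $P'$ is odd under $\mathcal C$, its mean vanishes in a ground state of $H_0$, so $E\le E_0$. Hence $\langle H_0\rangle\le E_0+q$, and (16) gives $\langle N_1\rangle\le n+2$.

Put $\lambda=\alpha/q$, $w_1=e^{\lambda d/2}$ and $w=(e^{\lambda P}-w_1)_+$. Note that $\lambda d\le\sqrt2/8$. Only hops of $m=\pm1$ atoms change $w$, each by at most $\lambda e^{\lambda d}(w+w_1)$ times the change in $|p|$-difference across the bond, that is, times $|p(\mathbf r)-p(\mathbf r')|$. The eigenvalue equation therefore gives

$$
\begin{aligned}
\langle w\Psi,(H_0+P'-E)w\Psi\rangle
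&=\tfrac12\langle\Psi,[w,[H_0,w]]\Psi\rangle\\
&\le\lambda^2F^2e^{2\lambda d}\langle\Psi,N_1(w+w_1)^2\Psi\rangle\\
&\le\frac{q}{4(n+4)}\big[\langle w\Psi,N_1w\Psi\rangle+w_1^2(n+2)\big].
\end{aligned}
$$

Let $\mathcal E=\langle w\Psi,(H_0-E_0)w\Psi\rangle$. By (15), the left side is at least $\mathcal E/2$. By (15) and (16), $\langle w\Psi,N_1w\Psi\rangle\le(n+4)\mathcal E/2q$. Hence

$$
\tfrac12\mathcal E\le\tfrac18\mathcal E+\tfrac14qw_1^2,\qquad\text{so}\qquad\|w\Psi\|^2\le\frac{\mathcal E}{2q}\le\frac{w_1^2}{3}.
$$

It follows that $\|e^{\lambda P}\Psi\|<2$. The same argument applies to $-P$, so $\|e^{\lambda|P|}\Psi\|<2\sqrt2$. Since $|P-P'|\le e^{\lambda(|P|-q)}/(e\lambda)$,

$$
\|(H-E)\Psi\|=\|(P-P')\Psi\|\le2q\,e^{-\alpha}/\alpha .
$$

Integrating over time proves Theorem 3.

It is instructive to evaluate the exponent (2) for the parameters of Ref. [2]. A gradient of 44 mG/cm corresponds to $F/h\simeq3.1$ Hz/$\mu$m. With the Zeeman coefficient quoted there, bias fields of 55 and 250 mG give $q/h\simeq1.2$ and 24 Hz. For $\gamma/h=50$ Hz, the typical spin-exchange energy in that work, $S/F\simeq0.8$ and $18$. For $\gamma=0$, the values are $0.07$ and $7$.

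In either case, the two settings lie on opposite sides of $S/F=1$, although both values of $q$ are far below the temperature. Pair tunneling is thus a channel that is sensitive to such small Zeeman energies. We do not claim that it accounts for the measured delays. Those changed only by a factor of two, our prefactors are not optimized, and the thermal cloud is absent from our models.

In conclusion, we have shown that the polar condensate in a field gradient survives, in Bogoliubov theory, for a time at least $e^{S/2F}$ up to algebraic factors, with $S$ given by Eq. (2). The bound holds in every trap, and its exponent is attained in suitably chosen boxes. Metastability persists under the exact many-body dynamics. Our exponent there is smaller and decreases with the number of virtual pairs. A many-body exponent independent of the volume, and the lifetime at finite temperature, remain open.

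---

[1] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[2] H.-J. Miesner, D. M. Stamper-Kurn, J. Stenger, S. Inouye, A. P. Chikkatur, and W. Ketterle, Phys. Rev. Lett. **82**, 2228 (1999).

[3] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **83**, 661 (1999).

[4] D. M. Stamper-Kurn and W. Ketterle, arXiv:cond-mat/0005001, Sec. 4.7.2.

[5] J. H. Kim, D. Hong, S. Kang, and Y. Shin, arXiv:1811.08544.

[6] M. Hongo, T. Fujimori, T. Misumi, M. Nitta, and N. Sakai, Phys. Rev. B **104**, 134403 (2021).

[7] T. C. Adorno, S. P. Gavrilov, and D. M. Gitman, arXiv:2310.20035.

[8] L. I. Schiff, H. Snyder, and J. Weinberg, Phys. Rev. **57**, 315 (1940); S. A. Fulling, Phys. Rev. D **14**, 1939 (1976).

[9] C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.

[10] C. Yin and A. Lucas, arXiv:2603.13212.

[11] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[12] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

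[13] J. A. van Casteren, Pacific J. Math. **104**, 241 (1983).

[14] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[15] B. Simon, Ann. Math. **120**, 89 (1984).

[16] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[17] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994); D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).
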